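\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{que}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[The minimal genus of Alternating group actions]{On the minimal genus of Alternating group actions in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H37, 14H30 (Primary) 11S15, 14G17, 20B35 (Secondary)}
\keywords{Automorphisms of curves, Strong symmetric genus, Wild ramification}

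\begin{abstract}
For every prime $p$ and all $n$ outside a set of density zero, we determine the least genus of a curve in characteristic $p$ with a faithful action of $A_n$. When $p\nmid n$ we obtain an exact formula, and we show that the minimal curves are Galois closures of trinomial covers. When $p\mid n$ we show that the least genus is asymptotic to $(n-1)!/(4(q-1))$, where $q$ is the largest power of $p$ dividing $n$. For every $n\geq 43$ prime to $p$ we also prove the Hurwitz type bound $|A_n|\leq 84n^2(g-1)$, in which the exponent $2$ is optimal in each characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ and a finite group $G$. The minimum genus problem asks for the least genus of a smooth projective $k$-curve on which $G$ acts faithfully. Over the complex numbers this invariant is called the strong symmetric genus of $G$ (\cite{Tucker}), and the basic constraint on it is the Hurwitz bound $|G|\leq 84(g-1)$ for $g\geq 2$. Conder (\cite{Conder}) proved that the Alternating group $A_n$ attains this bound for all $n\geq 168$. Its minimal genus in characteristic zero is then $1+n!/168$.

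Suppose now that $k$ has characteristic $p>0$. Then both halves of the complex solution break down: wildly ramified actions can violate the Hurwitz bound (\cite{Stich}), and covers can no longer be produced from generators of the group. Guralnick (\cite{Gur}) obtained bounds on automorphism groups in this setting as part of his study of monodromy groups. Precise minimal genus results have mostly concerned a restricted problem, in which the curve must be an \'etale Galois cover of the affine line (see \cite{HOPS}). For that problem there are results for $A_n$ with $n<2p$ (\cite{Bouw}, \cite{MP}) and for some solvable groups (see \cite{KM} and its references). We put no restriction on the branching.

\begin{que}\label{que}
What is the least genus $g_p(n)$ of a $k$-curve with a faithful action of $A_n$?
\end{que}

To our knowledge, even the order of magnitude of $g_p(n)$ for large $n$ was not known for any $p$. We answer the question for almost all $n$.

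For $n$ prime to $p$ set
\[
T(n)=\{t \mid 1\leq t<n/2,\ t\equiv n \pmod p,\ \gcd(t,n)=1\}.
\]
For $t\in T(n)$ let $w_t$ be the prime-to-$p$ part of $n-t$, let $d_t=n-t-w_t$, and let $f_t$ be the multiplicative order of $p$ modulo $d_t$. Define
\begin{equation}\label{eq_chi_t}
\chi_t=\frac1{d_t}-\frac1n-\frac1{p^{f_t}}\left(\frac1{d_t}+\frac1{\lcm(t,d_t)}\right).
\end{equation}
Let $Z_t$ be the Galois closure of the cover $\PP^1_y\to\PP^1_x$ given by $(y+1)^n=xy^t$.

\begin{theorem}\label{intro_main}
(Theorems \ref{thm_coprime} and \ref{thm_divisible}) For each prime $p$ there is a set $E$ of positive integers, with $O(X^{39/40})$ elements up to $X$, such that the following hold for $n\notin E$.
\begin{enumerate}
\item If $p\nmid n$, then
\[
g_p(n)=1+\frac{\gcd(2,n)\,n!}{4}\min_{t\in T(n)}\chi_t .
\]
The curves of this genus which admit a faithful $A_n$-action are exactly the curves $Z_t$ for which $\chi_t$ is minimal.
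\item If $p\mid n$ and $q$ is the largest power of $p$ dividing $n$, then
\[
g_p(n)=\frac{(n-1)!}{4(q-1)}\bigl(1+O(n^{-3/100})\bigr).
\]
\end{enumerate}
\end{theorem}

In the first case $g_p(n)$ is asymptotic to $\frac14\gcd(2,n)\,(n-2)!\,\min_t(t+w_t)$, which is $n!\,n^{-3/2+o(1)}$ for almost all $n$ (Remark \ref{rmk_size}). Apart from finitely many elements, the set $E$ is described in Definition \ref{def_typical}. We do not determine $g_p(n)$ for $n\in E$, but the following bounds need no exceptional set.

\begin{theorem}\label{intro_all}
(Corollary \ref{cor_upper} and Theorem \ref{thm_Hurwitz}) Let $p$ be a prime.
\begin{enumerate}
\item As $n\to\infty$ we have $g_p(n)\leq n!\,n^{-1/2+o(1)}$. For $n$ prime to $p$ we have $g_p(n)\leq n!\,n^{-3/2+o(1)}$.
\item If $n\geq 43$ is prime to $p$, then $|A_n|\leq 84n^2(g_p(n)-1)$. For infinitely many such $n$ this is sharp up to a constant factor.
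\end{enumerate}
\end{theorem}

The curves $Z_t$ come from the trinomial covers of Abhyankar (\cite{Abh}), and our main task is to show that no other action does better. We compare the Riemann--Hurwitz formulas of a Galois cover and of its degree $n$ quotient. This shows that an action of small genus comes from a rational function with at most two branch points. The denominators of the upper jumps then force the ramification groups to be large, and for $p\nmid n$ this determines the rational function. Comparisons of this kind appear in \cite{Gur}. When the wild inertia is generated by a $p$-cycle, the upper jump of a two point branched cover is computed in this way in \cite[Proposition 3.3]{Das}; here the wild inertia groups have unbounded order. The classification of finite simple groups enters only through Theorem \ref{thm_cited}, which identifies the Galois groups of our examples.

Section \ref{sec_notation} fixes notation, and Section \ref{sec_slopes} collects the ramification theory that we need. The explicit covers are constructed in Section \ref{sec_explicit}. In Section \ref{sec_small} we restrict the branching of actions of small genus and define the exceptional set. Sections \ref{sec_coprime} and \ref{sec_divisible} treat the cases $p\nmid n$ and $p\mid n$.

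\section{Notation and Conventions}\label{sec_notation}

\begin{enumerate}
\item The prime $p$ is arbitrary, and $k$ is algebraically closed of characteristic $p$. Curves are smooth, projective and connected.
\item For a non-zero integer $a$, we write $a_p$ for the largest power of $p$ dividing $a$. Implied constants, and the meaning of ``$n$ is large'', depend only on $p$ and on $\varepsilon$ when it occurs.
\item If a finite group $H$ acts on a finite set $\Delta$, then $\orb(H,\Delta)$ is the number of orbits, and $\delta(H,\Delta)=\orb(H,\Delta)-|\Delta|/|H|$. An orbit with stabilizers of order $c$ contributes $1-1/c$ to $\delta(H,\Delta)$.
\item We always assume that $n\geq 43$, and we set $\Omega=\{1,\dots,n\}$.
\end{enumerate}

\begin{definition}
An \emph{$A_n$-curve} is a curve $Z$ with a faithful action of $A_n$. We set $\chi(Z)=(2g(Z)-2)/|A_n|$, so that $g(Z)=1+n!\,\chi(Z)/4$.
\end{definition}

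The group $A_n$ does not act faithfully on a curve of genus $0$ or $1$. So $\chi(Z)>0$.

\section{Slopes and the Genus}\label{sec_slopes}

Let $M/K$ be a finite Galois extension of $K=k((z))$ with group $I=P\rtimes C$. Here $P$ is a $p$-group, and $C$ is cyclic of order $m$ prime to $p$. Let $I_j$ and $I^u$ be the ramification groups in the lower and the upper numbering (\cite[Chapter IV]{Serre}), and let $I^{u+}=\bigcup_{v>u}I^v$. A \emph{jump} is a number $u>0$ with $I^u\neq I^{u+}$. For a jump $u$, let $D(u)$ be the prime-to-$p$ part of its denominator. If $P\neq1$, we write $\sigma_0$ for the smallest jump and $\sigma$ for the largest. Set
\[
L(I)=\sum_{j\geq1}(|I_j|-1),\qquad \alpha=\frac{L(I)}{|I|}=\int_0^\infty\Bigl(1-\frac1{|I^u|}\Bigr)du .
\]

Let $O$ be a finite $I$-set. Its \emph{slopes} are the $u>0$ for which
\[
\mu(u)=\orb(I^{u+},O)-\orb(I^u,O)
\]
is positive. Every slope is a jump. If $P\neq 1$ acts faithfully on $O$, the largest slope is $\sigma$. Set
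\[
S(O)=\sum_u u\mu(u),\qquad \beta(O)=|O|\,\alpha-S(O)=\int_0^\infty\delta(I^u,O)\,du\geq0 .
\]
Then $S(O)$ is the Swan conductor of $\mathbb{C}[O]$. Each term $u\mu(u)$ is the Swan conductor of a subrepresentation, and so it is an integer (\cite[Chapter VI]{Serre}, \cite[Chapter 1]{Katz}). If $O$ is transitive with point stabilizer $H$, the different exponent of $M^H/K$ is $|O|-1+S(O)$.

The next four lemmas are essentially known. We give proofs in the form in which we use them.

\begin{lemma}\label{lem_basic}
Assume that $P\neq1$. Let $O$ be a transitive $I$-set of size $N=wq$, where $q=N_p$, and let $H$ be a point stabilizer.
\begin{enumerate}
\item The integer $m$ divides $L(I)$, and $\sigma_0\geq1/m$.
\item For each jump $u$, the integer $D(u)$ divides $|I^u/I^{u+}|-1$.
\item The $P$-orbits in $O$ have size $q$. The subgroup of index $w$ in $C$ fixes a point of $O$.
\item If $u$ is a slope of $O$, then $qD(u)u\in\ZZ$. If $q>1$, then $S(O)$ is positive and prime to $p$.
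\item We have $\beta(O)=L(H)/|H|$. If $p$ divides $|H|$, then $L(H)\geq1$, with equality only if $|H|=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Chapter IV, \S2]{Serre}, the group $I_j/I_{j+1}$ embeds in $k$ for $j\geq 1$, and a generator of $C$ acts on it as multiplication by $\zeta^j$ for a primitive $m$-th root of unity $\zeta$. So $m/\gcd(m,j)$ divides $|I_j/I_{j+1}|-1$. Hence $m$ divides every term of $L(I)=\sum_j j(|I_j|-|I_{j+1}|)$. If the jump $u$ corresponds to the lower jump $j$, then
\[
|I|\,u=\sum_{i=1}^j|I_i|=\sum_{i<j}i(|I_i|-|I_{i+1}|)+j|I_j|\equiv j|I_j|\pmod m .
\]
So $D(u)=m/\gcd(m,j)$. For the first jump we get $u=j/m$. This proves (1) and (2).

Part (3) holds because $P$ is a normal Sylow subgroup, and because a Hall $p'$-subgroup of $H$ has order $m/w$ and lies in a conjugate of $C$.

Let $V$ be an irreducible constituent of $\mathbb{C}[O]$ of slope $u$. Then $u\dim V\in\ZZ$. By Clifford theory $(\dim V)_p$ is the dimension of an irreducible $P$-constituent of $V$, which is at most $q$. This gives the first claim of (4). Now let $q>1$, and write $z=\sum c_is^{N+i}$ for a uniformizer $s$ of $M^H$. The different exponent is the valuation of $dz/ds$. So $S(O)$ is the least $i$ prime to $p$ with $c_i\neq0$.

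Transitivity of the different gives $L(I)=L(H)+|H|S(O)$, which is the formula in (5). Finally, $L(H)\geq|H|_p-1$, and $L(H)$ is divisible by the prime-to-$p$ part of $|H|$ by (1).
\end{proof}

The next bound can also be deduced from the description of splitting fields in \cite{GP}.

\begin{lemma}\label{lem_first_jump}
If $P\neq1$ acts faithfully on a transitive $I$-set of size $N$, then $\sigma_0\geq1/N$.
\end{lemma}

\begin{proof}
The kernel of the action has order prime to $p$, and dividing by it does not change the jumps. So assume that $I$ acts faithfully. Write $N=wq$ with $q=N_p$. Let $C'$ have index $w$ in $C$, and let $P_0\subset P$ be the stabilizer of a point fixed by $C'$. The group $C$ centralizes $C'$ and permutes the $P$-orbits transitively. So $C'$ acts faithfully on the orbit $P/P_0$.

Choose a maximal chain $P_0\triangleleft P_1\triangleleft\dots\triangleleft P_r=P$ of $C'$-stable subgroups. Each $P_i/P_{i-1}$ is an irreducible $\FF_p[C']$-module, say of order $q_i$, so $C'$ acts on it through a group of order dividing $q_i-1$. If $c\in C'$ acts trivially on all these quotients, then $P=C_P(c)P_0$ by coprime action, and hence $c=1$. Thus $m\leq w\prod(q_i-1)<N$. Now apply Lemma \ref{lem_basic}(1).
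\end{proof}

\begin{lemma}\label{lem_polygon}
Let $\varphi=s^{-N}\sum_{i\geq0}c_is^i\in k((s))$, where $c_0\neq0$ and $N>0$ is divisible by $p$. Assume that $\varphi$ is not a $p$-th power. Let $O$ be the set of embeddings of $k((s))$ in its Galois closure over $k((1/\varphi))$. Then $S=S(O)$ is the least $i$ prime to $p$ with $c_i\neq0$. The largest slope of $O$ is $(S+\lambda)/N$, where
\[
\lambda=\max\Bigl\{\frac{S-i}{(N-i)_p-1}\ \Big|\ 0\leq i<S,\ i\neq N,\ c_i\neq0\Bigr\}.
\]
\end{lemma}

\begin{proof}
The first claim follows by differentiating $1/\varphi$. Normalize the valuation by $v(s)=1$, and for $\tau\in O$ write $\tau(s)=s(1+z_\tau)$. Then $\sum_{\tau\neq1}v(z_\tau)=S$. By the formula for the Herbrand function of a separable extension (\cite[Appendice]{Deligne}), the largest jump of the Galois closure is
\[
\frac1N\Bigl(\sum_{\tau\neq1}v(z_\tau)+\max_{\tau\neq1}v(z_\tau)\Bigr).
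\]
The $z_\tau$ of positive valuation are the roots of positive valuation of
\[
\sum_ic_is^i\bigl((1+z)^{i-N}-1\bigr)=\sum_{j\geq1}a_jz^j,\qquad a_j=\sum_ic_i\binom{i-N}{j}s^i .
\]
Here $v(a_1)=S$. By the Newton polygon, the largest valuation of a non-zero root is $\max_{j\geq2}(S-v(a_j))/(j-1)$. For $i\neq N$, the least $j\geq1$ with $\binom{i-N}{j}\neq0$ in $k$ is $(N-i)_p$. So this maximum is $\lambda$.
\end{proof}

For the following lemma compare \cite[1.14]{Katz}.

\begin{lemma}\label{lem_swan_one}
Let $O$ be a transitive $I$-set of size $N=wq$, with $q=N_p>1$, on which $P$ acts faithfully. Assume that $S(O)=1$. Let $d=N-w$, and let $f$ be the order of $p$ modulo $d$. Then $1/d$ is the only jump, $|P|=p^f$, and the image of $C$ in $\operatorname{Sym}(O)$ has order $d$.
\end{lemma}

\begin{proof}
The complement $V$ of the $P$-invariants in $\mathbb{C}[O]$ has dimension $d$. Each of its irreducible constituents has a positive integer as Swan conductor. So $V$ is irreducible, and $\sigma=1/d$ is the only slope of $O$. Hence $I^\sigma$ is transitive on each $P$-orbit. Being central in $P$, it has the same image as $P$ on each orbit. So $P$ is elementary abelian.

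It follows that $V|_P$ is a sum of $d$ distinct characters, which are permuted transitively by $C$ and generate the dual of $P$. So the centralizer $C_0$ of $P$ in $C$ has index $d$. Since $w\mid d$, the group $C_0$ fixes a point of $O$. It is central in $I$, so it acts trivially on $O$. This proves the last claim.

Lemma \ref{lem_basic}(1), applied to $I/C_0$, now gives $\sigma_0=1/d$. So the only lower jump of $I/C_0$ is $1$, and $P$ is a vector space over $\FF_p(\mu_d)=\FF_{p^f}$ on which $C$ acts by scalars. Its dual is generated by one $C$-orbit, so its dimension is $1$.
\end{proof}

We turn to global covers. Let $Z\to\PP^1$ be a $G$-Galois cover, and set $\chi=(2g(Z)-2)/|G|$. For each branch point $x$ choose an inertia group $I_x$, with invariants $\alpha_x$ and $\beta_x$. These invariants vanish if $I_x$ is tame. The Riemann--Hurwitz formula reads
\begin{equation}\label{eq_RH}
\chi=-2+\sum_x\Bigl(1-\frac1{|I_x|}+\alpha_x\Bigr).
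\end{equation}
Let $\Delta$ be a transitive $G$-set, and let $X_\Delta$ be the quotient of $Z$ by a point stabilizer. Multiplying \eqref{eq_RH} by $|\Delta|$ and subtracting the Riemann--Hurwitz formula for $X_\Delta\to\PP^1$, we obtain
\begin{equation}\label{eq_compare}
|\Delta|\,\chi=2g(X_\Delta)-2+\sum_x\bigl(\delta(I_x,\Delta)+\beta_x(\Delta)\bigr).
\end{equation}

Suppose that the cover is \'etale away from $\{0,\infty\}$, with tame inertia group $\langle\gamma\rangle$ of order $e\geq1$ over $0$ and wild inertia group $I$ over $\infty$. Then
\begin{equation}\label{eq_two_point}
\chi=\alpha-\frac1{|I|}-\frac1e<\sigma-\frac1e .
\end{equation}

\begin{remark}\label{rmk_sign}
In this situation suppose that $G\subset S_n$, that $\gamma$ is even, and that $\sigma<1$. The Swan conductor of the sign character at $\infty$ is an integer less than $1$. So this character is tame and unramified away from $\infty$, and hence trivial. Thus $G\subset A_n$.
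\end{remark}

\section{Explicit Covers of Small Genus}\label{sec_explicit}

In this section we prove the upper bounds for $g_p(n)$. We use two results to identify Galois groups.

\begin{theorem}\label{thm_cited}
\begin{enumerate}
\item (Kadets, \cite[Theorem 1.6]{Kadets}) Let $0<t<n$ with $\gcd(t,n)=1$ and $n>24$. The Galois group of $U^n+aU^t+b$ over $k(a,b)$ contains $A_n$, except possibly in the following two cases: $n$ is a power of $p$; or there is a power $r$ of $p$ such that $n$ and one of $t$, $n-t$ have the form $(r^j-1)/(r-1)$.
\item (Cameron, Neumann and Teague, \cite{CNT}) The number of $n\leq X$ for which there is a primitive group of degree $n$ other than $A_n$ and $S_n$ is $2\pi(X)+O(X^{1/2})$.
\end{enumerate}
\end{theorem}

If $U$ is a root of the trinomial in (1), then $Y=U^{n-t}/a$ generates the same extension of $k(a,b)$, and $Y^t(Y+1)^{n-t}=(-b)^{n-t}/a^n$. The field $k(a,b)$ is purely transcendental over the subfield generated by the right hand side. So the group in (1) is the monodromy group of the polynomial $Y^t(Y+1)^{n-t}$. Substituting $Y=-y/(y+1)$, we see that it is also the monodromy group of $(y+1)^n/y^t$.

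\begin{proposition}\label{prop_trinomial}
Let $p\nmid n$ and $t\in T(n)$. Let $G_t$ be the Galois group of $Z_t\to\PP^1_x$. Then $2g(Z_t)-2=|G_t|\,\chi_t$, and
\begin{equation}\label{eq_chi_size}
\chi_t=\frac{t+w_t}{n(n-t-w_t)}+O(n^{-2}).
\end{equation}
If $G_t\supset A_n$, then $Z_t$ is an $A_n$-curve with $\chi(Z_t)=\gcd(2,n)\chi_t$.
\end{proposition}

\begin{proof}
Since $n\equiv t\pmod p$, we have $dx/x=-t\,dy/(y(y+1))$. So the cover is \'etale away from $\{0,\infty\}$, and $\gamma$ is an $n$-cycle. The group $I$ has two orbits, of sizes $t$ and $n-t$. The group $P$ is trivial on the first, so it is faithful on the second. By Lemma \ref{lem_polygon}, the second orbit has Swan conductor $1$. Lemma \ref{lem_swan_one} now gives
\[
\alpha=\frac{1-p^{-f_t}}{d_t},\qquad |I|=p^{f_t}\lcm(t,d_t).
\]
So the genus formula follows from \eqref{eq_two_point}. The estimate \eqref{eq_chi_size} holds because $p^{f_t}>d_t>n/4$.

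Assume that $G_t\supset A_n$. If $n$ is even, then $\gamma$ is odd and $G_t=S_n$. If $n$ is odd, then $G_t=A_n$ by Remark \ref{rmk_sign}.
\end{proof}

\begin{remark}\label{rmk_sieve}
Let $\varepsilon>0$, let $n$ be large, and let $a\leq n$ be a positive integer prime to $Q$. Among any $\lceil n^\varepsilon\rceil$ consecutive terms of an arithmetic progression of difference $Q$, at least $n^{\varepsilon/2}$ are prime to $a$. Indeed, by inclusion and exclusion their number is $n^\varepsilon\phi(a)/a+O(2^{\omega(a)})$, where $\omega(a)$ is the number of primes dividing $a$.
\end{remark}

\begin{corollary}\label{cor_upper}
For large $n$ there is an $A_n$-curve with $\chi\leq n^{-3/2+o(1)}$ if $p\nmid n$, and one with $\chi\leq n^{-1/2+o(1)}$ if $p\mid n$.
\end{corollary}

\begin{proof}
Let $p\nmid n$, and let $Q$ be the power of $p$ with $n^{1/2}\leq Q<pn^{1/2}$. By Remark \ref{rmk_sieve}, there are at least $n^{\varepsilon/2}$ elements $t\in T(n)$ with $t\equiv n\pmod Q$ and $t=O(n^{1/2+\varepsilon})$. They all satisfy $w_t\leq n^{1/2}$. By Theorem \ref{thm_cited}(1), we have $G_t\supset A_n$ for all but $O(\log^2n)$ of them. So the first claim follows from Proposition \ref{prop_trinomial}. If $p\mid n$, restrict such an action of $A_{n+1}$ to $A_n$. This multiplies $\chi$ by $n+1$.
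\end{proof}

\begin{proposition}\label{prop_divisible_cover}
Let $n$ be large, and assume that $q=n_p$ satisfies $1<q\leq n^{1/40}$. If $n$ is odd, assume also that $A_n$ and $S_n$ are the only primitive groups of degree $n$. Then there is an $A_n$-curve with
\[
n\chi\leq\frac{1+O(n^{-1/3})}{q-1}.
\]
\end{proposition}

\begin{proof}
Suppose that $n$ is even, and take the Galois closure of $x=y(y+1)^{n-1}$. Since $dx=(y+1)^{n-2}dy$, it is \'etale away from $\{0,\infty\}$, and $\gamma$ is an $(n-1)$-cycle. Lemma \ref{lem_polygon} gives $\sigma=q/((q-1)n)$. The group is $A_n$ by Theorem \ref{thm_cited}(1) and Remark \ref{rmk_sign}. By \eqref{eq_two_point} we have $n\chi<1/(q-1)$.

Suppose that $n$ is odd. Set $e=n/q$, and let $Q$ be the power of $p$ with $n^{1/2}\leq Q<pn^{1/2}$. By Remark \ref{rmk_sieve}, there is an integer $N$ with
\[
N\equiv n\pmod Q,\qquad\gcd(N,e)=1,\qquad N=\frac{qn}{q^2-q+1}+O(n^{0.51}).
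\]
Then $N_p=q$, and $N'=n-N$ is a positive multiple of $Q$. Take the Galois closure of $x=\varphi(y)$, where
\[
\varphi(y)=\frac{(y^q+y+1)^e}{y^N}.
\]
Since $d\varphi=e(y^q+y+1)^{e-1}y^{-N}dy$, it is \'etale away from $\{0,\infty\}$. The element $\gamma$ is a product of $q$ cycles of odd length $e$. By Lemma \ref{lem_polygon}, the poles $y=0$ and $y=\infty$ have Swan conductors $1$ and $q-1$, and their largest slopes are
\[
\frac{q}{(q-1)N}\qquad\text{and}\qquad\frac{q-1}{N'(1-1/N'_p)} .
\]
By the choice of $N$, it follows that $n\sigma=q+1/(q-1)+O(q^2n^{-0.49})$. By \eqref{eq_two_point} we have $n\chi<n\sigma-q$. So by Remark \ref{rmk_sign} and the hypothesis on $n$, it only remains to show that $\varphi$ is indecomposable.

Let $\varphi=\psi\circ\rho$ with both degrees greater than $1$. Both maps are separable. If $\psi$ has two poles, we may assume that $\rho=y^j$ with $j>1$ prime to $p$. Then the set of roots of $y^q+y+1$ is stable under $\mu_j$, which is impossible because the constant and linear coefficients are non-zero. If $\psi$ has one pole, then $\deg\psi$ divides $\gcd(N,N')=q$. So $\psi$ is wildly ramified at its pole. By transitivity of the different, the Swan conductor of $\varphi$ at $y=0$ is then at least the ramification index $N/\deg\psi$ of $\rho$ at this point. This is a contradiction, as $N/q>1$.
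\end{proof}

\section{The Branching of Actions of Small Genus}\label{sec_small}

We call an $A_n$-curve $Z$ \emph{small} if $\chi=\chi(Z)$ satisfies $n\chi\leq1-2n^{-1/4}$. For such curves only the case of a single wild branch point survives from Stichtenoth's list (\cite{Stich}) of branching types that can violate the Hurwitz bound.

\begin{lemma}\label{lem_small}
Let $Z$ be small. Then $Z/A_n=\PP^1$. In a suitable coordinate, the cover $Z\to\PP^1$ is \'etale away from $\{0,\infty\}$, tame over $0$ and wild over $\infty$. In the notation of \eqref{eq_two_point} we have
\[
\chi+\frac1e\geq\frac{n-2}{n(n-1)},\qquad\sigma\leq4\Bigl(\chi+\frac1e\Bigr),\qquad\chi\geq\frac1{32|P|^3}.
\]
\end{lemma}

\begin{proof}
Since $0<\chi<1/42$, the quotient has genus $0$ and there is a wild branch point. Consider such a point, with $L=L(I)$. It contributes $1+c$ to the sum in \eqref{eq_RH}, where $c=\alpha(1-1/L)$. If $L=1$, then $c=0$.

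Let $L\geq2$. We have $\alpha\geq1/n$, because $n\alpha\geq S(\Omega)\geq1$. We also have $\alpha\geq1/(L+1)$, because $m\leq L$ and $|P|\leq L+1$. Using the first bound when $L\geq n-1$ and the second when $L\leq n-1$, we get
\[
c\geq\frac{n-2}{n(n-1)}>\chi .
\]
Suppose that there are at least two wild branch points, or one wild and at least two tame ones. Then $\chi$ is the sum of the numbers $c$ and of a number which is either $0$ or at least $1/6$. Each summand is thus zero or greater than $\chi$, which is absurd. This proves the claim on the branch locus.

Now $c=\chi+1/e$ is positive, so $L\geq2$, and the first inequality follows. The second holds because $c\geq\alpha/2\geq\sigma/4$.

For the third, write $L=ma$ with $a\in\ZZ$. Then $c\geq\alpha/2\geq1/(2|P|)$. If $e\geq4|P|$, this gives $\chi\geq1/(4|P|)$. Let $e<4|P|$. We have $e|P|\chi=b-e/m$, where $b=ea-|P|$ is a positive integer. The positive number $b-e/m$ is at least $1/2$ if $m\geq2e$, and at least $1/m>1/(2e)$ otherwise. So $\chi\geq1/(2e^2|P|)\geq1/(32|P|^3)$.
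\end{proof}

For a small curve $Z$ we keep this notation. We also write $Y=Z/A_{n-1}$ and $\delta(\gamma)=\delta(\langle\gamma\rangle,\Omega)$. Then \eqref{eq_compare} becomes
\begin{equation}\label{eq_main}
n\chi+\frac n{|I|}=2g(Y)-2+\orb(I,\Omega)+\delta(\gamma)+\beta(\Omega).
\end{equation}

\begin{definition}\label{def_typical}
We call $n$ \emph{typical} if it satisfies the following conditions.
\begin{enumerate}
\item[(T1)] There is no expression $n=RmQ+b_1+\dots+b_r$ in integers $R\geq0$, $m\geq 1$ and $0\leq r\leq5$, where $Q\geq(n/32)^{1/3}$ is a power of $p$, $mQ\leq n^{5/4}$, and the $b_i$ are positive divisors of $mQ$.
\item[(T2)] If $n=wQ+t$, where $w$ and $t$ are positive integers and $Q$ is a power of $p$, then $wt>n^{19/20}$.
\item[(T3)] We have $n_p\leq n^{1/40}$.
\item[(T4)] The integer $n$ is not of the form $(r^j-1)/(r-1)$ with $r$ a power of $p$. If $n$ is an odd multiple of $p$, then $A_n$ and $S_n$ are the only primitive groups of degree $n$.
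\end{enumerate}
\end{definition}

The set $E$ of Theorem \ref{intro_main} consists of the integers which are not typical, together with finitely many others.

\begin{lemma}\label{lem_count}
The number of $n\leq X$ which are not typical is $O(X^{39/40})$.
\end{lemma}

\begin{proof}
It is enough to count those with $X/2<n\leq X$. In (T1) there are $O(\log X)$ choices for $Q$. For each of them $m=O(X^{11/12})$ and $R=O(X^{2/3}/m)$, so there are $O(X^{11/12})$ pairs $(m,R)$. By the divisor bound there are then $X^{o(1)}$ choices for the $b_i$. So (T1) fails at most $X^{11/12+o(1)}$ times.

Counting triples $(Q,w,t)$, we see that (T2) fails $O(X^{19/20}\log^2X)$ times. If (T3) fails, then $n$ is divisible by the least power of $p$ exceeding $(X/2)^{1/40}$. This happens $O(X^{39/40})$ times.

The first part of (T4) fails $O(\log^2X)$ times. The integers counted in Theorem \ref{thm_cited}(2) include $\ell$ and $\ell+1$ for every prime $\ell\geq5$. So only $O(X^{1/2})$ of them are odd and composite, which handles the second part.
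\end{proof}

\begin{lemma}\label{lem_large_inertia}
If $n$ is typical and $Z$ is small, then $|I|>n^{5/4}$.
\end{lemma}

\begin{proof}
By \eqref{eq_main} we have $\delta(I,\Omega)<3$. So at most five $I$-orbits in $\Omega$ are not regular. Also $|P|\geq(n/32)^{1/3}$ by Lemma \ref{lem_small}. If $|I|\leq n^{5/4}$, the decomposition of $\Omega$ into orbits contradicts (T1) with $Q=|P|$.
\end{proof}

\section{The Minimal Genus in Degrees Prime to $p$}\label{sec_coprime}

Throughout this section $p\nmid n$. We first find an equation for the degree $n$ quotient of a curve of small genus.

\begin{lemma}\label{lem_equation}
Let $Z$ be small, and assume that $n\chi+n/|I|<1/2$. Then $Y\to\PP^1$ is given by
\[
x=\frac{F(y)^e}{y^t},
\]
where $F$ is monic and separable of degree $h=n/e$, $F(0)\neq0$, $0<t<n$ and $t\equiv n\pmod p$. The group $I$ has two orbits $O_1$ and $O_2$ in $\Omega$, of sizes $t$ and $N=n-t$. The group $P$ is trivial on $O_1$ and faithful on $O_2$. We have $S(O_2)=h$ and
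\begin{equation}\label{eq_N_chi}
N\chi=\frac{th}n+\beta(O_2)-\frac N{|I|}.
\end{equation}
Write $N=wQ$ with $Q=N_p$. If $P$ acts freely on $O_2$, then $\beta(O_2)=0$ and $w\mid h$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_basic}(3), the group $P$ acts trivially on an $I$-orbit exactly when the size of the orbit is prime to $p$. Since $p\nmid n$ and $P\neq1$, there are orbits of both kinds. So \eqref{eq_main} forces $g(Y)=0$, $\orb(I,\Omega)=2$ and $\delta(\gamma)<1/2$. The last inequality means that all cycles of $\gamma$ have length $e$. Placing the two poles of $x$ at $y=0$ and $y=\infty$, and rescaling $x$, gives the equation.

The Riemann--Hurwitz formula for $Y$ reads $-2=-2n+(n-h)+(n-2)+S(O_2)$. So $S(O_2)=h$ and $N\alpha=h+\beta(O_2)$. Since $N/e=h-th/n$, equation \eqref{eq_N_chi} follows from \eqref{eq_two_point}.

If $P$ acts freely on $O_2$, then $|P|=Q$ and $\beta(O_2)=0$. So $h=N\alpha=wL(I)/m$, which is a multiple of $w$.
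\end{proof}

\begin{proposition}\label{prop_dominates}
Let $n$ be large and typical, and let $\varepsilon=1/200$. Every $A_n$-curve $Z$ with $\chi\leq n^{-3/2+\varepsilon}$ is a separable cover of $Z_t$ for some $t\in T(n)$.
\end{proposition}

\begin{proof}
The curve $Z$ is small, and $|I|>n^{5/4}$ by Lemma \ref{lem_large_inertia}. So Lemma \ref{lem_equation} applies, and we use its notation. By (T2) we have $tw>n^{19/20}$.

\emph{Step 1: bounds on the parameters.} Suppose that $P$ acts freely on $O_2$. Then $w\leq h$, and \eqref{eq_N_chi} gives
\[
tw\leq th=nN\Bigl(\chi+\frac1{|I|}\Bigr)\leq2n^{3/4},
\]
a contradiction. So the stabilizer $H$ of a point of $O_2$ has order divisible by $p$. Also $|H|=|I|/N>2$. By Lemma \ref{lem_basic}(5),
\[
\beta(O_2)-\frac N{|I|}=\frac{L(H)-1}{|H|}\geq\frac{\beta(O_2)}2 .
\]
For $0<u\leq\sigma_0$ we have $\delta(I^u,O_2)=w-N/|P|\geq w/2$. So $\beta(O_2)\geq w/(2N)$ by Lemma \ref{lem_first_jump}. Now \eqref{eq_N_chi} gives
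\[
th+\frac w4\leq n^2\chi\leq n^{1/2+\varepsilon}.
\]
Together with $tw>n^{19/20}$, this yields
\[
t\leq n^{0.505},\qquad h\leq4n^{0.06},\qquad n^{0.445}\leq w\leq4n^{0.505}.
\]
In particular, for large $n$ we have $t<n/2$, $w\geq8h^4$ and $Q>h^2+1$.

\emph{Step 2: $F$ is a binomial.} Put $s=1/y$. Then $x=s^{-N}(1+F_1s+\dots+F_hs^h)^e$, where the $F_i$ are the coefficients of $F$. Suppose that $F_i\neq0$ for some $0<i<h$. For the least such $i$, the coefficient of $s^{i-N}$ in $x$ is $eF_i\neq0$.

We apply Lemma \ref{lem_polygon} with $S=h$. The index $0$ contributes $h/(Q-1)<1/h$ to the maximum defining $\lambda$. An index $0<i<h$ with non-zero coefficient is divisible by $p$ and has $(N-i)_p=i_p$, because $i<Q$. So it contributes $(h-i)/(i_p-1)$, which lies between $1/h$ and $h$. Hence $1/h\leq\lambda\leq h$, and for some $0<i<h$ we have
\[
\sigma=\frac{h+\lambda}N=\frac{h\,i_p-i}{(i_p-1)\,wQ}.
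\]
The numerator is less than $h^2$. So $D=D(\sigma)$ is at least $w/h^2$.

By Lemma \ref{lem_basic}(2), we have $|I^u|>D$ for $0<u\leq\sigma$. So $\alpha\geq\sigma(1-1/D)$. Since $\sigma\geq1/m$, we also have $1/|I|\leq\sigma/D$. Now \eqref{eq_two_point} gives
\[
N\chi\geq(h+\lambda)\Bigl(1-\frac2D\Bigr)-h\geq\frac1h-\frac{4h^3}w\geq\frac1{2h}\geq\frac{n^{-0.06}}8 .
\]
This contradicts $N\chi\leq n^{-0.495}$. So $F=y^h+F_h$.

\emph{Step 3: descent to a trinomial cover.} After rescaling $x$ and $y$, we have $x=(y^h+1)^e/y^t$. Set $v=y^h$. Then
\[
(v+1)^n=x^hv^t .
\]
As $A_n$ is primitive, there is no field strictly between $k(x)$ and $k(y)$. As $h<n$, we have $v\notin k(x)$. So $k(x,v)=k(y)$, and $k(Z)$ is the splitting field of $(V+1)^n-x^hV^t$ over $k(x)$.

The Galois group of this polynomial over $k(x^h)$ therefore contains $A_n$. So $(v+1)^n/v^t$ is indecomposable, and hence $\gcd(n,t)=1$. Thus $t\in T(n)$, and the splitting field over $k(x^h)$ is $k(Z_t)$. The extension $k(Z)=k(Z_t)(x)$ is separable because $p\nmid h$.
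\end{proof}

\begin{theorem}\label{thm_coprime}
Let $n$ be large, typical and prime to $p$. Then
\[
g_p(n)=1+\frac{\gcd(2,n)\,n!}{4}\min_{t\in T(n)}\chi_t .
\]
A curve of this genus admits a faithful $A_n$-action if and only if it is isomorphic to some $Z_t$ with $\chi_t$ minimal.
\end{theorem}

\begin{proof}
By (T4) and Theorem \ref{thm_cited}(1), we have $G_t\supset A_n$ for every $t\in T(n)$. So by Proposition \ref{prop_trinomial}, each $Z_t$ is an $A_n$-curve of genus $1+\gcd(2,n)\,n!\,\chi_t/4\geq2$.

Let $Z$ be an $A_n$-curve of least genus. By Corollary \ref{cor_upper} it satisfies the hypothesis of Proposition \ref{prop_dominates}. So it is a separable cover of some $Z_t$. Since $g(Z)\leq g(Z_t)$ and $g(Z_t)\geq2$, this cover is an isomorphism.
\end{proof}

\begin{remark}\label{rmk_size}
Let $\nu(n)=\min_{t\in T(n)}(t+w_t)$. The proof of Corollary \ref{cor_upper} gives $\nu(n)\leq n^{1/2+o(1)}$, and (T2) gives $\nu(n)\geq n^{19/40}$. So for $n$ as in Theorem \ref{thm_coprime}, the estimate \eqref{eq_chi_size} shows that
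\[
g_p(n)\sim\frac{\gcd(2,n)}4\,\nu(n)\,(n-2)! .
\]
Counting triples $(Q,w,t)$ shows that only $O(X/\log X)$ integers $n\leq X$ have $\nu(n)\leq X^{1/2}/\log X$. So $\nu(n)=n^{1/2+o(1)}$ for almost all $n$ prime to $p$.

If $n$ is even, then $S_n$ acts on $Z_t$. So for even $n$, Theorem \ref{thm_coprime} also gives the minimal genus of $S_n$.
\end{remark}

Lemma \ref{lem_equation} also gives a lower bound which does not need $n$ to be typical.

\begin{theorem}\label{thm_Hurwitz}
Let $n\geq43$ be prime to $p$. Every $A_n$-curve $Z$ satisfies
\[
|A_n|\leq84n^2(g(Z)-1).
\]
For each $p$ there are infinitely many such $n$ with $g_p(n)=O(|A_n|/n^2)$.
\end{theorem}

\begin{proof}
Suppose that $\chi<1/(42n^2)$. Then $Z$ is small, and $e\leq2n$ by Lemma \ref{lem_small}. By \eqref{eq_two_point}, the number $\chi$ is a positive multiple of $1/(e|I|)$. So $|I|>21n$, and Lemma \ref{lem_equation} applies.

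If $P$ does not act freely on $O_2$, then Lemma \ref{lem_basic}(5) and \eqref{eq_N_chi} give $N\chi\geq1/n$, a contradiction. So every non-trivial element of $P$ fixes exactly $t$ points. If $t=1$, then $A_{n-2}$ acts tamely on $Z$. The Hurwitz bound for this action gives $n(n-1)\chi\geq1/42$, again a contradiction.

Let $t\geq2$. We apply \eqref{eq_compare} to the set $\Delta$ of ordered pairs of distinct points of $\Omega$. The group $I$ acts on $O_1$ through a regular cyclic group. So the pairs inside $O_1$ form $t-1$ orbits, whose stabilizers contain $P$. By Lemma \ref{lem_basic}(5), each contributes at least $1$ to $\delta(I,\Delta)+\beta(\Delta)$. Hence $n(n-1)\chi\geq t-3$, and so $t\leq3$.

Since $w\mid h\mid n$ and $n=wQ+t$, we have $w\mid t$. Also $m=|I|/Q>21$. So the subgroup of index $t$ in $C$ has order at least $7$. It fixes $O_1$ pointwise, and by Lemma \ref{lem_basic}(3) it fixes a point of $O_2$. Thus each of $O_1\times O_2$ and $O_2\times O_1$ contributes at least $6/7$. We get $n(n-1)\chi\geq-2+1+12/7$, a contradiction.

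For the last claim, let $Q$ be a large power of $p$. Take $t=2$ if $p$ is odd and $t=3$ if $p=2$, and set $n=Q+t$. Then $G_t\supset A_n$ by Theorem \ref{thm_cited}(1). Since $w_t=1$, we have $\chi_t=O(n^{-2})$.
\end{proof}

\section{The Minimal Genus in Degrees Divisible by $p$}\label{sec_divisible}

In this section $n$ is large, typical and divisible by $p$, and $q=n_p$. In the two lemmas below, $Z$ is a small $A_n$-curve. By Lemma \ref{lem_large_inertia} we then have $n\chi+n/|I|<1$. So \eqref{eq_main} gives
\begin{equation}\label{eq_setup}
g(Y)=0,\qquad\orb(I,\Omega)\leq2,\qquad\beta(\Omega)<2 .
\end{equation}
The main point is that the tame ramification index $e$ must be large.

\begin{lemma}\label{lem_orbit}
If $O\subset\Omega$ is an $I$-orbit of size $N$ and $r=N_p$, then $N\leq6er^4$.
\end{lemma}

\begin{proof}
Let $u_0$ be the supremum of the $u>0$ with $|I^u|>r$, or $0$ if there are none. For $0<u<u_0$ we have $\delta(I^u,O)\geq N/(2r)$. Since $\beta(O)<2$, we get $u_0N\leq4r$.

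Write $S(O)=S'+S''$, where $S'$ comes from the slopes $u\leq u_0$ and $S''$ from the slopes $u>u_0$. Both are integers, and $0\leq S'\leq u_0N\leq4r$.

The orbits of a normal subgroup of $I$ contained in $P$ have a common size dividing $r$. So each $\mu(u)$ is a multiple of $N/r$. By Lemma \ref{lem_basic}(2), the product of the $D(u)$ over the slopes $u>u_0$ is at most $|I^{u_0+}|\leq r$. So by Lemma \ref{lem_basic}(4), the rational number $S''/N$ has denominator at most $r^3$.

By \eqref{eq_two_point} we have
\begin{equation}\label{eq_orbit}
\frac Ne+\Bigl(N\chi+\frac N{|I|}\Bigr)=N\alpha=S'+S''+\beta(O),
\end{equation}
and the term in brackets lies strictly between $0$ and $1$. Hence $|S''-N/e|\leq6r$. If $S''\neq N/e$, then $|S''-N/e|\geq N/(er^3)$, and the lemma follows.

Suppose that $S''=N/e$. Then $O$ has a slope, so $p\mid N$, and hence $p\mid S''$. Since $S(O)$ is prime to $p$, we get $S'\geq1$. This contradicts \eqref{eq_orbit}.
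\end{proof}

\begin{lemma}\label{lem_beta}
We have $1/e=O(n^{-2/25})$ and
\[
\beta(\Omega)\geq\frac{1-O(n^{-3/100})}{q-1}.
\]
\end{lemma}

\begin{proof}
There is an $I$-orbit $O$ whose size $N$ has $r=N_p\leq q$. By Lemma \ref{lem_orbit} we have $N\leq6eq^4$. Suppose that there is a second orbit, of size $N'=n-N$. Condition (T2) with $t=N$ gives $N'_p<Nn^{1/20}$. So Lemma \ref{lem_orbit} gives $N'\leq6e(6eq^4n^{1/20})^4$. In either case, (T3) yields
\[
n=O(e^5q^{16}n^{1/5})=O(e^5n^{3/5}).
\]
This is the first claim. By Lemma \ref{lem_small}, it implies that $\sigma=O(n^{-2/25})$.

There are at most two orbits, $p$ divides $n$, and $P$ acts non-trivially. So all orbit sizes are divisible by $p$, and $r>1$. Let $u$ be the largest slope of $O$. Then $1\leq S(O)\leq u(N-N/r)$, and so $uN/r\geq1/(q-1)$. By Lemma \ref{lem_basic}(2) and (4), for $0<v\leq u$ we have
\[
|I^v|>D(u)\geq\frac1{ru}\geq\frac1{q\sigma}.
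\]
Therefore
\[
\beta(\Omega)\geq\int_0^u\Bigl(\frac Nr-\frac N{|I^v|}\Bigr)dv\geq\frac{uN}r(1-q^2\sigma)\geq\frac{1-q^2\sigma}{q-1},
\]
where $q^2\sigma=O(n^{1/20-2/25})=O(n^{-3/100})$.
\end{proof}

\begin{theorem}\label{thm_divisible}
Let $n$ be large, typical and divisible by $p$, and let $q=n_p$. Then
\[
g_p(n)=\frac{(n-1)!}{4(q-1)}\bigl(1+O(n^{-3/100})\bigr).
\]
\end{theorem}

\begin{proof}
The upper bound follows from Proposition \ref{prop_divisible_cover}, which applies by (T3) and (T4). For the lower bound we must show that every $A_n$-curve $Z$ satisfies
\begin{equation}\label{eq_goal}
n\chi\geq\frac{1-O(n^{-3/100})}{q-1}.
\end{equation}
This is clear if $Z$ is not small. So let $Z$ be small. We claim that
\[
\orb(I,\Omega)+\delta(\gamma)\geq2-\frac1e .
\]
The claim holds if $I$ has two orbits, or if $\gamma$ has two cycles of length less than $e$. In the remaining case $I$ is transitive, so $Y\to\PP^1$ is given by a polynomial by \eqref{eq_setup}. The shortest cycle length $\ell$ of $\gamma$ divides all the others, so this polynomial is an $\ell$-th power. We have $\ell<n$, because $\ell$ is prime to $p$. Since $A_n$ is primitive, it follows that $\ell=1$. So $\delta(\gamma)=1-1/e$, which proves the claim.

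By \eqref{eq_main} and Lemma \ref{lem_large_inertia}, we now have
\[
n\chi\geq\beta(\Omega)-\frac1e-n^{-1/4}.
\]
Since $q\leq n^{1/40}$, the inequality \eqref{eq_goal} follows from Lemma \ref{lem_beta}.
\end{proof}

Theorems \ref{thm_coprime} and \ref{thm_divisible}, together with Lemma \ref{lem_count}, prove Theorem \ref{intro_main}.

\end{document}
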